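\documentclass[preprint,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact superstatistics of level spacings in spectra with a broken symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abul-Magd, Mazen and Abdel-Mageed fitted the resonance spacings of quartz blocks with mixtures of Wigner surmises, and suggested that an inverse-$\chi^2$ mixture covers the whole breaking of the flip symmetry. We replace this fit by exact results. We prove that the exact large-$N$ spacing distribution of the Gaussian orthogonal ensemble is itself a mixture of Wigner surmises, and that this property survives independent superposition. The three-sequence model of symmetry breaking is therefore exactly superstatistical at every stage. We derive its parameter distribution, which belongs to none of the three usual classes. For two sequences coupled by Dyson's Brownian motion, we prove that the leading large-spacing asymptotics is the same at every finite coupling. For a pseudointegrable initial state, only the inverse-$\chi^2$ class has a tail of the correct type.
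\end{abstract}

\maketitle

\section{Introduction}

The acoustic resonances of quartz allow the breaking of a discrete symmetry to be followed under experimental control. Ellegaard et al.\ \cite{Ellegaard} started from a block whose only point symmetry is a twofold flip, and cut spherical octants of growing radius from one corner. The nearest-neighbor-spacing (NNS) distribution moved from that of two superposed, roughly pseudointegrable sequences to that of one Gaussian orthogonal ensemble (GOE).

Two kinds of model have been used for this transition. Guhr and Weidenm\"uller \cite{GW} coupled the symmetry sectors by a random matrix, a process that can be formulated as Dyson's Brownian motion \cite{Dyson,Pandey}. For orthogonal symmetry the resulting NNS distribution has been studied perturbatively and numerically \cite{Leitner,Carvalho}. Integral representations exist for the two-point function \cite{GK}, but they do not determine the spacings. Abd El-Hady et al.\ \cite{Hady} instead let a third, GOE sequence grow at the expense of the two symmetric ones.

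Abul-Magd, Mazen and Abdel-Mageed \cite{AMA} applied superstatistical random matrix theory (RMT) \cite{BC,AM,ADFR}, in which the Wigner surmise is averaged over its width parameter. Of the three standard parameter distributions \cite{CBS}, the inverse-$\chi^2$ one gave the best fit. It worked even at the start of the transition, where they expected no such description and where the fitted index is negative. Both the mixture form and the parameter distribution were assumptions.

Here we derive both for the three-sequence model, using exact GOE statistics. The main step is to show that the exact GOE spacing law is a mixture of Wigner surmises. The closest earlier result is that of Forrester and Witte \cite{FW}, who wrote this law as $a(s)e^{-b(s)}$ with Painlev\'e functions $a$ and $b$. To our knowledge the mixture representation is new, as is the tail theorem that we prove for coupled sequences. Section II treats the GOE and superpositions, Section III treats the two models of symmetry breaking, and Section IV summarizes the results.

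\section{Superstatistical RMT}

Consider a stationary sequence of unit mean spacing with NNS density $p(s)$. Put $S(s)=\int_s^\infty p$ and $E(s)=\int_s^\infty S$, so that $E(s)$ is the probability that an interval of length $s$ is empty. We call the sequence \emph{superstatistical} if there is a positive random variable $\eta$ with
\begin{equation}
p(s)=\langle \eta s\,e^{-\eta s^2/2}\rangle ,\qquad\text{that is,}\qquad S(s)=\langle e^{-\eta s^2/2}\rangle . \label{def}
\end{equation}
This is the form fitted in Ref.\ \cite{AMA}. Since $S$ is a Laplace transform in $s^2/2$, the law of $\eta$ is unique. The lower end of its support is the \emph{threshold}
\begin{equation}
\eta_*=-2\lim_{s\to\infty}s^{-2}\ln S(s).
\end{equation}

\subsection{Parameter distribution}

The $\chi^2$, inverse-$\chi^2$ and log-normal classes all have $\eta_*=0$. The inverse-$\chi^2$ law of index $\nu$ is that of $\eta=b/\chi^2_{\nu+2}$, where $\chi^2_d$ is a chi-square variable with $d$ degrees of freedom. It gives
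\begin{equation}
S(s)=M_\nu(\sqrt b\,s),\qquad M_\nu(z)=\frac{2(z/2)^{\nu/2+1}}{\Gamma(\nu/2+1)}K_{\nu/2+1}(z). \label{M}
\end{equation}
In particular,
\begin{equation}
M_{-1}=e^{-z},\qquad M_1=(1+z)e^{-z},\qquad M_3=(1+z+z^2/3)e^{-z}.
\end{equation}
The Poisson and semi-Poisson laws are $M_{-1}(s)$ and $M_1(2s)$, as noted in Ref.\ \cite{AMA}. That work uses the mean $\langle\eta\rangle=b/\nu$ as the scale, and the mean is infinite for $\nu\le0$. With $b$ as the scale, every $\nu>-2$ defines a true mixture.

We now turn to the exact large-$N$ GOE law, marked by a subscript $G$. Let $w_1,\dots,w_{n-1}>0$ have the Laguerre density proportional to
\begin{equation}
\prod_{j<k}(w_j-w_k)^2\prod_j w_j^{3/2}e^{-w_j}. \label{LUE}
\end{equation}
Let $g_j$ be independent standard normal variables, and put $X_n=\frac1{2n}\sum_j g_j^2/w_j$.

\medskip\noindent\textbf{Theorem 1.} \emph{The variables $X_n$ converge in law to a variable $X\ge0$ of mean $1/3$. The GOE is superstatistical, with}
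\begin{equation}
\eta_G=\frac{\pi^2}{8}(1+X). \label{etaG}
\end{equation}
\emph{Moreover, for all $s\ge0$,}
\begin{equation}
e^{-\pi^2s^2/16}\,M_3\!\left(\frac{\pi s}{\sqrt8}\right)\le S_G(s)\le e^{-\pi^2s^2/16}\left[M_3\!\left(\frac{\pi s}{2}\right)\right]^{1/2}. \label{bounds}
\end{equation}

\noindent\emph{Proof.} Let $P_n(u)$ be the probability that all eigenvalues of the $n\times n$ Laguerre unitary ensemble with weight $w^{-1/2}e^{-w}$ exceed $u$. Gaudin's determinant \cite{Gaudin} is the hard-edge gap probability of this ensemble \cite{Forrester,BLC}:
\begin{equation}
E_G(s)=\lim_{n\to\infty}P_n(\sigma/n),\qquad \sigma=\pi^2s^2/16. \label{hard}
\end{equation}
Fix the smallest eigenvalue at $u$ and shift the others by $u$, a standard step \cite{FH}. This gives
\begin{equation}
-P_n'(u)\propto u^{-1/2}e^{-nu}\int_{w_j>0}\prod_{j<k}(w_j-w_k)^2\prod_{j=1}^{n-1}\frac{w_j^2e^{-w_j}}{(w_j+u)^{1/2}}\,dw_j .
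\end{equation}
For $u=\sigma/n$, the Jacobian $du/ds\propto u^{1/2}$ cancels the prefactor $u^{-1/2}$. Averaging over (\ref{LUE}) and using $\langle e^{-ag^2/2}\rangle=(1+a)^{-1/2}$, we obtain
\begin{equation}
-\frac{d}{ds}P_n(\sigma/n)=c_ne^{-\sigma}\Big\langle\prod_j\Big(1+\frac{\sigma}{nw_j}\Big)^{-1/2}\Big\rangle=c_ne^{-\sigma}\langle e^{-\sigma X_n}\rangle , \label{key}
\end{equation}
with $c_n$ independent of $s$. The right side decreases in $s$, so $P_n(\sigma/n)$ is convex in $s$. By (\ref{hard}), the left side therefore converges to $S_G(s)$ for $s>0$.

To control $X_n$, let $X_n'$ be built from the same $w_j$ and new normal variables, and put $Y_n=X_n+X_n'$. The $w_j$ are the eigenvalues of a positive Hermitian matrix $W$ with density proportional to $(\det W)^{3/2}e^{-{\rm Tr}W}$. For an independent standard complex normal vector $\xi$, unitary invariance gives the equalities in law
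\begin{equation}
Y_n=\frac1n\,\xi^\dagger W^{-1}\xi=\frac{|\xi|^2}{n}\,(W^{-1})_{11}.
\end{equation}
Take the Schur complement $c=1/(W^{-1})_{11}$ as a variable in place of $W_{11}$. The density of $W$ then factorizes, with the factor $c^{3/2}e^{-c}$, so $c$ has the law of $\chi^2_5/2$. Since $|\xi|^2/n\to1$, the variables $Y_n$ converge in law to $2/\chi_5^2$. Their second moments are bounded.

As $0\le X_n\le Y_n$, the $X_n$ are tight. For any subsequential limit $X$, Eq.\ (\ref{key}) gives $S_G(s)=c_\infty e^{-\sigma}\langle e^{-\sigma X}\rangle$, and letting $s\to0$ shows that $c_\infty=1$. Uniqueness of Laplace transforms now gives the convergence of the whole sequence and Eq.\ (\ref{etaG}). The moment bound gives $\langle X\rangle=\lim\langle Y_n\rangle/2=1/3$.

Finally, $\langle e^{-\sigma Y_n}\rangle=\langle\prod_j(1+\sigma/nw_j)^{-1}\rangle$. The inequality $(1+a)^{1/2}\le1+a/2$ and the Cauchy--Schwarz inequality yield
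\begin{equation}
\langle e^{-\sigma Y_n/2}\rangle\le\langle e^{-\sigma X_n}\rangle\le\langle e^{-\sigma Y_n}\rangle^{1/2}.
\end{equation}
By (\ref{M}), the limit $n\to\infty$ is (\ref{bounds}). $\square$

\medskip
The lower bound corresponds to $\eta=(\pi^2/8)(1+1/\chi_5^2)$, an inverse-$\chi^2$ law of index $3$ shifted by a threshold. Both bounds reproduce the known small-$s$ term $1-\pi^2s^2/12$ and the known Gaussian tail \cite{Mehta}, which the Wigner surmise does not. At $s=1$ they give $0.448<S_G<0.454$, whereas the surmise gives $0.456$.

The parameter still fluctuates at full chaos. Comparing (\ref{def}) with the series $p_G=\pi^2s/6-\pi^4s^3/60+\cdots$ \cite{Mehta} gives
\begin{equation}
\langle\eta_G\rangle=\pi^2/6,\qquad {\rm Var}\,\eta_G=\langle\eta_G\rangle^2/5 .
\end{equation}
The exact GOE is thus not the limit $\nu\to\infty$, and a finite fitted $\nu$ need not indicate a remnant of the symmetry.

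\subsection{NNS distribution}

For a superstatistical sequence, the unit mean spacing says that $\langle\sqrt{\pi/2\eta}\,\rangle=1$. Reweighting the law of $\eta$ by $\sqrt{\pi/2\eta}$ therefore defines a random variable $\hat\eta$. Put $\zeta=\hat\eta/\sin^2\theta$, with $\theta$ independent and uniform on $(0,\pi/2)$.

\medskip\noindent\textbf{Theorem 2.} \emph{A superposition of independent superstatistical sequences with fractional densities $q_j$ is superstatistical. Its parameter is}
\begin{equation}
\eta=q_I^2\,\eta_I+\sum_{j\ne I}q_j^2\,\zeta_j , \label{rule}
\end{equation}
\emph{where the index $I$ equals $i$ with probability $q_i$, and different sequences and $I$ are independent.}

\medskip\noindent\emph{Proof.} Craig's formula \cite{Craig} states that ${\rm erfc}(x)=\langle e^{-x^2/\sin^2\theta}\rangle$ for $x\ge0$. Integrating (\ref{def}) therefore gives
\begin{equation}
E(s)=\Big\langle\sqrt{\pi/2\eta}\;{\rm erfc}\big(s\sqrt{\eta/2}\big)\Big\rangle=\langle e^{-\zeta s^2/2}\rangle . \label{Ezeta}
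\end{equation}
For the superposition, $E(s)=\prod_jE_j(q_js)$ \cite{Mehta}. Hence
\begin{equation}
S(s)=\sum_iq_iS_i(q_is)\prod_{j\ne i}E_j(q_js). \label{Ssum}
\end{equation}
By (\ref{def}) and (\ref{Ezeta}), this is the Laplace transform of (\ref{rule}). $\square$

\medskip
Every superposition of Poisson, semi-Poisson and exact GOE sequences is therefore superstatistical. This includes the Berry--Robnik law \cite{BR}.

\section{Analysis of symmetry breaking}

We consider two initial states, each made of two independent sequences of equal density. In case (C) the sequences are chaotic and follow the GOE. In case (P) they are pseudointegrable and follow semi-Poisson statistics \cite{BGS}. Case (P) is the one used for quartz in Refs.\ \cite{Hady,AMA}.

\subsection{Three independent sequences}

In the model of Ref.\ \cite{Hady}, a fraction $q$ of the levels has lost the symmetry and forms a GOE sequence. The remaining fraction $r=1-q$ keeps the statistics of the initial pair, which we mark by the subscript ``sym''.

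\medskip\noindent\textbf{Theorem 3.} \emph{For every $0\le q\le1$ the three-sequence model is superstatistical, with}
\begin{equation}
\eta=\begin{cases}r^2\eta_{\rm sym}+q^2\zeta_G&\text{with probability }r,\\ r^2\zeta_{\rm sym}+q^2\eta_G&\text{with probability }q.\end{cases} \label{three}
\end{equation}
\emph{In case (C), $\eta_{\rm sym}=(\eta_G+\zeta_G)/4$ and $\zeta_{\rm sym}=(\zeta_G+\zeta_G')/4$, where $\zeta_G'$ is a copy of $\zeta_G$. All summands are independent.}

\emph{In case (P), both variables are of the form $4/\chi^2_{\nu+2}$ with a random index $\nu=-1,1,3$. The probabilities are $\frac14,\frac38,\frac38$ for $\eta_{\rm sym}$ and $\frac12,\frac5{16},\frac3{16}$ for $\zeta_{\rm sym}$.}

\emph{At no stage is the law of $\eta$ a $\chi^2$, inverse-$\chi^2$ or log-normal law.}

\medskip\noindent\emph{Proof.} Equation (\ref{three}) and the formulas for case (C) follow from Theorems 1 and 2 and Eq.\ (\ref{Ezeta}). A semi-Poisson sequence has $E(s)=(1+s)e^{-2s}$. In case (P), therefore,
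\begin{align}
E_{\rm sym}(s)&=\Big(1+\frac s2\Big)^2e^{-2s}=\tfrac12M_{-1}(2s)+\tfrac5{16}M_1(2s)+\tfrac3{16}M_3(2s),\\
S_{\rm sym}(s)&=\Big(1+\frac{3s}2+\frac{s^2}2\Big)e^{-2s}=\tfrac14M_{-1}(2s)+\tfrac38M_1(2s)+\tfrac38M_3(2s). \label{pair}
\end{align}
With (\ref{M}), these identities give the stated laws.

By (\ref{bounds}), the supports of $\eta_G$ and $\zeta_G$ both begin at $\pi^2/8$. Hence
\begin{equation}
\eta_*=\frac{\pi^2}8\Big(q^2+\frac{r^2}2\Big)\ \ \text{in case (C)},\qquad \eta_*=\frac{\pi^2}8q^2\ \ \text{in case (P)}.
\end{equation}
A positive threshold excludes all three classes. There remains case (P) with $q=0$, where $p(0)=1/2$. At unit mean spacing the three classes allow only $p(0)=0$, $1$ or $\infty$. $\square$

\medskip
Equation (\ref{pair}) accounts for the success of the fit at the start of the transition. Reference \cite{AMA} approximated this state by a single inverse-$\chi^2$ law with $\nu=-0.21$. It is exactly a combination of three such laws, one of them with negative index. No assumption of basis invariance is needed.

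Since (\ref{Ssum}) increases with each $S_j$ and $E_j$, inserting (\ref{bounds}) and its integral also gives explicit two-sided bounds on $S(s)$ for every $q$.

\subsection{Coupled sequences}

Now let the two sequences interact. Place $N$ levels, with $N$ even, on a circle of circumference $N$. They follow Dyson's Brownian motion \cite{Dyson,CL},
\begin{equation}
dx_j=\sqrt2\,dB_j+\sum_{k\ne j}\phi(x_j-x_k)\,dt,\qquad \phi(x)=\frac\pi N\cot\frac{\pi x}N , \label{DBM}
\end{equation}
up to a time $\Lambda$. This time is the mean squared coupling matrix element in units of the squared mean spacing. The equilibrium state is the circular orthogonal ensemble (COE), whose local limit is that of the GOE.

In case (C), each initial sequence is a COE of size $N/2$. In case (P), each is obtained from $N$ independent uniform ``parent'' points by keeping every second point, with a random choice of parity.

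Let $\mathcal N_t(s)$ count the levels in $(-s/2,s/2)$ at time $t$. By rotation invariance, ${\rm Prob}[\mathcal N_\Lambda(s)=0]$ is convex in $s$ with slope in $[-1,0]$, so it has limit points as $N\to\infty$. Let $E_\Lambda(s)$ be any of them, and put $S_\Lambda=-E_\Lambda'$.

\medskip\noindent\textbf{Theorem 4.} \emph{For every fixed $0<\Lambda<\infty$, as $s\to\infty$,}
\begin{equation}
\ln S_\Lambda(s)\sim\ln E_\Lambda(s)\sim\begin{cases}-\pi^2s^2/32&\text{in case (C)},\\-2s&\text{in case (P)}.\end{cases} \label{tail}
\end{equation}

\noindent\emph{Proof.} Write the right side as $-\kappa s^\gamma$. We say that an event has \emph{rate} at least $c$ if
\[
\limsup_{s\to\infty}\,s^{-\gamma}\limsup_{N\to\infty}\,\ln{\rm Prob}\le-c .
\]
For ${\rm Im}\,z>0$ put $G_t(z)=\sum_j\phi(x_j(t)-z)$. This is the symmetric sum of $1/(x-z)$ over the periodically repeated levels $x$. We show that $G_t$ hardly changes during the time $\Lambda$, following the martingale approach used for local laws \cite{HL}.

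\emph{Step 1: the initial state.} We need three facts.

(a) The limit as $N\to\infty$ of ${\rm Prob}[\mathcal N_0(s)=0]$ is $\exp[-(\kappa+o(1))s^\gamma]$.

(b) The event $\mathcal N_0(s)\le\delta s$ has a rate at least $\kappa_\delta$, where $\kappa_\delta\to\kappa$ as $\delta\to0$.

(c) The rate of the event $|G_0(is)|>K$ tends to infinity with $K$.

For (c) we use the expansion
\[
\phi(x-is)=\frac{i\pi}N\Big(1+2\sum_{k\ge1}e^{-2\pi k(s+ix)/N}\Big).
\]
Let $u(x)$ be the real or imaginary part of $\phi(x-is)-i\pi/N$. It has mean zero, and its Fourier coefficients satisfy $|u_k|=(\pi/N)e^{-2\pi ks/N}$ for $k\ge1$. Therefore
\begin{equation}
|u|\le\frac1s,\qquad\int_0^Nu^2dx\le\frac{\pi}{2s},\qquad\sum_{k\ge1}k|u_k|^2\le\frac1{16s^2}. \label{u}
\end{equation}

In case (C), the limit in (a) is $E_G(s/2)^2$, and (\ref{bounds}) applies. For a real $N$-periodic function $h$ with summable Fourier coefficients $h_k$, we have
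\begin{equation}
\Big\langle\exp\Big[\sum_jh(x_j)-\int_0^Nh\,dx\Big]\Big\rangle\le\exp\Big(4\sum_{k\ge1}k|h_k|^2\Big). \label{exp}
\end{equation}
This known type of bound \cite{Johansson} follows from Jack polynomial theory \cite{JM}. Each of the two sequences contributes $\langle|F|^2\rangle$, where $F=\exp\sum_{k\ge1}h_kp_k$ and $p_k=\sum_je^{2\pi ikx_j/N}$. The Jack polynomials of parameter $2$ are orthogonal both for the COE of size $n$ and for the scalar product $(p_\lambda,p_\mu)=\delta_{\lambda\mu}2^{\ell(\lambda)}z_\lambda$. The ratio of the two squared norms is
\[
\prod_{(i,j)\in\lambda}\frac{n+2j-i-1}{n+2j-i}\le1
\]
if $\lambda$ has at most $n$ rows, and zero otherwise. Thus $\langle|F|^2\rangle\le(F,F)=\exp(2\sum_{k\ge1}k|h_k|^2)$, which proves (\ref{exp}).

Taking $h=\pm2Ks^2u$ gives ${\rm Prob}[|\sum_ju(x_j)|>K]\le2e^{-K^2s^2}$, and (c) follows. For (b), take $h=-\frac\pi2(s^2/4-x^2)^{1/2}$ on $|x|<s/2$ and $h=0$ elsewhere. Then $\int h=-\pi^2s^2/16$, and as $N\to\infty$,
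\[
4\sum_{k\ge1}k|h_k|^2\to\frac{\pi^2s^2}{16}\int_0^\infty\frac{J_1(v)^2}{v}\,dv=\frac{\pi^2s^2}{32}.
\]
On the event in (b), $\sum_jh(x_j)\ge-\pi\delta s^2/4$. Markov's inequality gives $\kappa_\delta=\pi^2/32-\pi\delta/4$.

In case (P), the limit in (a) is $(1+s/2)^2e^{-2s}$. On the event in (b) the interval contains at most $2\delta s+2$ parents. Their number tends to a Poisson variable of mean $2s$, which gives (b). For each sequence, the sum of $\phi(x-is)$ over the kept points differs from half the sum over the parents by at most $\frac12\int_0^N|\phi'(x-is)|dx\le\pi/2s$. The $2N$ parents are independent. Using (\ref{u}) and $e^a\le1+a+a^2$ for $|a|\le1$, we find $\langle\exp(\pm s\sum u)\rangle\le e^{\pi s}$ for the sum over parents. This gives (c).

\emph{Step 2: two estimates for $G$.} Let $y={\rm Im}\,z$. It\^o's formula and the addition theorem for the cotangent give
\begin{equation}
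dG=d\mathcal M+\big(GG'+\tfrac12G''\big)dt,\qquad d\mathcal M=\sqrt2\sum_j\phi'(x_j-z)\,dB_j .
\end{equation}
Since ${\rm Im}\,G=y\sum_x|x-z|^{-2}$ and $|\phi'(x_j-z)|\le y^{-2}$, we have
\[
|G'|\le\frac{{\rm Im}\,G}{y},\qquad|G''|\le\frac{2\,{\rm Im}\,G}{y^2},\qquad\sum_j|\phi'(x_j-z)|^2\le\frac{{\rm Im}\,G}{y^3}.
\]
Fix an initial configuration with $|G_0(z)|\le A$ and ${\rm Im}\,G_0(z)\le D$. Assume that $0<\delta\le D\le A$, $A\ge1$ and $y\ge\max(1,12\Lambda AD/\delta)$. Then
\begin{equation}
{\rm Prob}\big[|G_\Lambda(z)-G_0(z)|\ge\delta\big]\le4\exp\Big(-\frac{\delta^2y^3}{64D\Lambda}\Big). \label{stab}
\end{equation}
To see this, stop the process when $|G_t-G_0|$ first reaches $\delta$. Until then the drift is at most $6AD/y$, so it contributes at most $\delta/2$. The real or imaginary part of $\mathcal M$ must therefore reach $\delta/\sqrt8$ in modulus. Each part has quadratic variation at most $4D\Lambda/y^3$, and the exponential martingale inequality gives (\ref{stab}).

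The second estimate is deterministic. Suppose that $|G(is)|\le K$, $|{\rm Re}\,z|\le s/2$ and $y\le s$, and that all levels are at distance at least $d$ from $z$, where $d\le s$. Then $|z-is|\le2s$, and $|x-is|\le(3s/d)|x-z|$ for every level $x$. Summing over the levels in $G(z)-G(is)$ and in ${\rm Im}\,G(z)$ gives
\begin{equation}
|G(z)|\le7Ks/d,\qquad{\rm Im}\,G(z)\le9Ksy/d^2. \label{comp}
\end{equation}
We also note that a level within $y$ of ${\rm Re}\,z$ contributes at least $1/2y$ to ${\rm Im}\,G(z)$.

\emph{Step 3: upper bound.} Fix small $\epsilon,\delta>0$ and a large $K$, and let $y=s^{4/5}$. Cover the centered interval of length $(1-2\epsilon)s$ by at most $s/y$ intervals of half-width $y$, with centers $a_k$ in it. Put $z_k=a_k+iy$.

Suppose that $|G_0(is)|\le K$. Equation (\ref{comp}) with $d=y$ gives $|G_0(z_k)|\le7Ks^{1/5}$. For large $s$ we may apply (\ref{stab}) at each $z_k$ with $A=D=7Ks^{1/5}$. We also apply it at $is$, with all three constants equal to $K$. Outside an event of probability at most $\exp(-{\rm const}\,s^{11/5})$, we obtain
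\[
|G_\Lambda(z_k)-G_0(z_k)|<\delta\ \text{ for all }k,\qquad|G_\Lambda(is)|\le2K .
\]
If also $\mathcal N_\Lambda(s)=0$, then (\ref{comp}) with $d=\epsilon s$ gives ${\rm Im}\,G_\Lambda(z_k)\le18Ky/\epsilon^2s$, which is below $\delta$ for large $s$. Hence ${\rm Im}\,G_0(z_k)\le2\delta$, and each covering interval initially held at most $4\delta y$ levels. Thus $\mathcal N_0((1-2\epsilon)s)\le4\delta s$.

We now use (b) and (c), and let $K\to\infty$, $\delta\to0$ and $\epsilon\to0$. The event $\mathcal N_\Lambda(s)=0$ has rate at least $\kappa$.

\emph{Step 4: lower bound.} By (a) and (c), for large $K$ and in the limit $N\to\infty$, the event
\[
\mathcal N_0((1+2\epsilon)s)=0,\qquad|G_0(is)|\le K
\]
has probability at least $\exp[-(\kappa+o(1))(1+2\epsilon)^\gamma s^\gamma]$. Take $y=s^{2/5}$, and cover $[-s/2,s/2]$ as before, with at most $s$ centers.

On this event, (\ref{comp}) with $d=\epsilon s$ gives $|G_0(z_k)|\le7K/\epsilon$ and, for large $s$, ${\rm Im}\,G_0(z_k)\le1/5y$. Apply (\ref{stab}) with $A=7K/\epsilon$ and $D=\delta=1/5y$. With conditional probability at least $1-4s\exp(-y^2/320\Lambda)$, which tends to one, we have ${\rm Im}\,G_\Lambda(z_k)<2/5y<1/2y$ for all $k$. Every covering interval is then empty at time $\Lambda$. Letting $\epsilon\to0$ proves (\ref{tail}) for $E_\Lambda$.

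Finally, convexity gives
\[
\frac{E_\Lambda(s)-E_\Lambda((1+\epsilon)s)}{\epsilon s}\le S_\Lambda(s)\le E_\Lambda(s-1),
\]
so $S_\Lambda$ has the same asymptotics. $\square$

\medskip
Table~\ref{tab} compares the exact tails with those of the three classes. In case (C), no finite coupling produces the GOE tail $-\pi^2s^2/16$, and none of the three classes is exact. In case (P) the tail stays exponential, a behavior that only the inverse-$\chi^2$ class shares. This agrees with the ranking found in Ref.\ \cite{AMA}. However, unit mean spacing requires $\sqrt b=\sqrt\pi\,\Gamma(\frac{\nu+3}2)/\Gamma(\frac\nu2+1)$, which equals $2$ only at $\nu=1$. An index that varies with the coupling therefore cannot be exact.

\begin{table}[h]
\begin{tabular}{|l|l|}\hline
Model & Leading term of $\ln S(s)$\\\hline
Three sequences, case (C) & $-\pi^2(q^2+r^2/2)s^2/16$\\
Three sequences, case (P), $q>0$ & $-\pi^2q^2s^2/16$\\
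Coupled sequences, case (C) & $-\pi^2s^2/32$\\
Coupled sequences, case (P) & $-2s$\\\hline
$\chi^2$ class & proportional to $-\ln s$\\
Log-normal class & proportional to $-\ln^2s$\\
Inverse-$\chi^2$ class & $-\sqrt b\,s$\\\hline
\end{tabular}
\caption{Large-spacing behavior of the two symmetry-breaking models and of the three superstatistical classes.}
\label{tab}
\end{table}

\section{Summary and conclusion}

The superstatistical form of the NNS distribution is exact for the GOE and is preserved by superposition. It therefore holds throughout the three-sequence model of symmetry breaking, with the parameter distribution (\ref{three}). For a pseudointegrable block, this distribution starts as a combination of three inverse-$\chi^2$ laws. It ends at the GOE law (\ref{etaG}), which has threshold $\pi^2/8$ and relative variance $1/5$. The only free parameter is the fraction of levels that have lost the symmetry.

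For coupled sequences, the leading large-spacing asymptotics keeps its initial value at every finite coupling. In the three-sequence model it changes with $q$, so the tail distinguishes the two mechanisms in principle.

We have not refitted the quartz data, and the asymptotic tails may lie beyond the measured range of spacings. The exact mixture concerns the spacings only, and implies no mixture form for the matrix elements. Whether the full NNS distribution of the coupled model is also a mixture of Wigner surmises remains open. If it is, Theorem 4 fixes its threshold at $\pi^2/16$ in case (C) and at zero in case (P).

\end{document}
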